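# Local structure of the solutions of the $p$-Laplace heat equation: a Sturm theorem for $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider solutions of any sign of $u_t=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $p>2$, at an arbitrary point when $N=1$, and at the centre of a radial solution when $N\ge2$. We prove an alternative, with no assumption on the data or on the number of zeros. Either $u$ has been constant in time at this point, with zero gradient, during its whole past, or it is asymptotic to one member of a discrete family of backward self-similar solutions, with a unique amplitude. The corresponding orders of vanishing increase to a finite limit, at most $(p-1)/(p-2)$. We deduce the local structure of the zero set for the one-dimensional porous medium equation with changing sign.

## 1. Introduction and main results

Let $p>2$. This article concerns the local behaviour of the bounded weak solutions, of any sign, of
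$$u_t=\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u).\tag{$\mathbf E_u$}$$
We set
$$\gamma=\frac p{p-2},\qquad p'=\frac p{p-1},\qquad \phi(\xi)=|\xi|^{p-2}\xi,\qquad\psi=\phi^{-1}.$$
Throughout, **either $N=1$ and no symmetry is assumed, or $N\ge2$ and the solutions are radial**. A radial function is regarded as an even function of a real variable $x$.

For the heat equation on the line, Sturm [14] found that the number of zeros does not increase, and that every multiple zero is modelled on a Hermite polynomial. Angenent [1] extended this to uniformly parabolic equations. The first property rests on the comparison principle and persists for degenerate equations, see [8]. The second rests on linear spectral theory. Our aim is to prove it for $(\mathbf E_u)$, at the points where the equation degenerates.

For $0<\sigma<\gamma$, set
$$\beta=p-(p-2)\sigma>0,\qquad\kappa=\sigma/\beta;$$
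note that $\kappa$ increases with $\sigma$. The function
$$G(x,t)=(-\beta t)^{\kappa}\,w\big((-\beta t)^{-1/\beta}x\big),\qquad t<0,\tag{1.1}$$
solves $(\mathbf E_u)$ if and only if $w=w(y)$ solves
$$\phi(w')'+\frac{N-1}y\,\phi(w')=yw'-\sigma w.\tag{$\mathbf E_w$}$$
The solutions of $(\mathbf E_w)$ on $(0,\infty)$ were classified by Bidaut-Véron [4]. We call *eigenprofile of exponent $\sigma$* a $C^1$ solution on $\mathbb R$, even if $N\ge2$, such that $(w(0),w'(0))\ne(0,0)$ and
$$|w|+(1+|y|)|w'|\le C(1+|y|)^\sigma.\tag{1.2}$$
It is *normalized* if $w\sim y^\sigma$ as $y\to+\infty$.

### 1.1. Explicit solutions

**The case $N=1$, $\sigma=1$.** The function $G_1=x$ describes the points where $u_x\neq0$.

**The case $\sigma=p'$.** The function $G_2=|x|^{p'}+N(p')^{p-1}t$ describes an ordinary extremum.

**The case $N=1$, $\sigma=(p-1)/(p-2)$.** The travelling wave $(x+\sigma^{p-1}t)_+^\sigma$ has the form (1.1), but does not come from an eigenprofile. It vanishes with its gradient at $x=0$ for all $t\le0$. This motivates a definition.

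Let $u$ be a solution in $B\times(t_-,t_+]$, where $B$ is an open interval or a ball. We say that $(x_0,t_0)$ is **frozen** if
$$u(x_0,t)=u(x_0,t_0)\quad\text{and}\quad u_x(x_0,t)=0\qquad\text{for all }t\in(t_-,t_0].$$

### 1.2. Main results

The index $n$ runs over the positive integers if $N=1$, and over the positive even integers if $N\ge2$. We first describe the models.

**Theorem 1.1.** *There exists a strictly increasing sequence $\sigma_n=\sigma_n(N,p)$, with $\sigma_2=p'$ and*
$$\bar\sigma:=\lim\sigma_n\le\frac{p-1}{p-2},$$
*which has the following properties.*

*(1) An eigenprofile of exponent $\sigma\in(0,\gamma)$ exists if and only if $\sigma=\sigma_n$ for some $n$. The normalized eigenprofile $w_n$ is unique. It has the parity of $n$ and exactly $n$ zeros.*

*(2) For each $\sigma\in[\bar\sigma,\gamma)$ there is a solution of the form (1.1), with final data $|x|^\sigma$, for which the origin is frozen.*

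We denote by $G_n$ the solution (1.1) associated to $w_n$, and set $G_n^c(x,t)=c\,G_n(x,|c|^{p-2}t)$ for $c\in\mathbb R$. Our main result is that these functions describe every solution at every point which is not frozen.

**Theorem 1.2.** *Let $u$ be a bounded weak solution of $(\mathbf E_u)$, and let $(x_0,t_0)$ be a point of its domain, with $x_0=0$ if $N\ge2$. Set $\tilde u(x,t)=u(x_0+x,t_0+t)-u(x_0,t_0)$ for $t\le0$. Then exactly one of the following holds.*

*(1) The point is **frozen**. In that case $\tilde u=O(|x|^\sigma+|t|^\kappa)$ for every $\sigma<\bar\sigma$.*

*(2) There exist a **unique** $n$ and a **unique** $c\ne0$ such that, with $\beta_n=p-(p-2)\sigma_n$,*
$$\tilde u=G_n^c+o(\rho^{\sigma_n}),\qquad\tilde u_x=\partial_xG_n^c+o(\rho^{\sigma_n-1})\qquad\text{as }\rho=|x|+|t|^{1/\beta_n}\to0.\tag{1.3}$$
*In particular $\tilde u(x,0)\sim c\,|x|^{\sigma_n}(\operatorname{sign}x)^n$.*

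In case (2) we call $n$ the *multiplicity* of the point.

Theorem 1.2 contains a unique continuation property of finite order. If $u(x,t_0)-u(x_0,t_0)=O(|x-x_0|^{\bar\sigma})$ at the single time $t_0$, then $u(x_0,\cdot)$ is constant at all earlier times. The solutions $G_n$ show that $\bar\sigma$ cannot be lowered. By Theorem 1.1(2), the threshold in case (1) cannot be raised.

**Theorem 1.3.** *Let $N=1$, and let $(x_0,t_0)$ be an interior point of multiplicity $n\ge2$. In a small rectangle centred at this point, $u(\cdot,t)$ has*

*(i) for $t<t_0$, exactly $n-1$ critical points, all of multiplicity $2$;*

*(ii) for $t=t_0$, the single critical point $x_0$;*

*(iii) for $t>t_0$, no critical point if $n$ is odd, and exactly one, of multiplicity $2$, if $n$ is even.*

Thus, outside the frozen set, the critical points are isolated at each time, and the points where they merge are isolated in space-time.

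**Corollary 1.4.** *Let $m>1$, $p=m+1$, and let $z$ be a bounded weak solution of $z_t=(|z|^{m-1}z)_{xx}$ in a rectangle. Suppose that $z(x_0,t_1)\ne0$. Then for every $t_0>t_1$ there exist $n\ge1$ and $c\ne0$ such that*
$$z(x_0+x,t_0+t)=\partial_xG_n^c(x,t)+o(\rho^{\sigma_n-1}),\qquad t\le0,$$
*and $\sigma_n-1<1/(m-1)$. If $z(x_0,t_0)=0$, the zeros of $z$ near this point are described by Theorem 1.3. In particular the support of $z(\cdot,t)$ never shrinks.*

The closest earlier work is that of Hulshof, King and Bowen [10]. They study the similarity solutions of the porous medium equation with changing sign, and give a formal classification of the ways in which sign changes disappear. A sequence of exponents as in Theorem 1.1 is also conjectured in [4, Remark 9.13]. We prove Theorem 1.1 in the form that we need, but the main contribution here is the passage to arbitrary solutions in Theorem 1.2.

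The interfaces between regions of opposite signs are studied in [3] and [13]. Angenent and Aronson [2] proved convergence to a backward self-similar solution for nonnegative radial focussing solutions; this occurs at a frozen point. The corresponding question for large times is studied in [9]. We make no claim about nonradial solutions, or about points other than the centre, when $N\ge2$.

The proof does not linearize the equation around $G_n$. It adapts four classical ideas:

- comparison with stationary solutions, from the convergence theory of Zelenyak [15] and Matano [11];
- intersection with a one-parameter self-similar family, as in [2];
- the Pólya peaks of function theory [7];
- local energy estimates, as in [5].

## 2. Formulations of the problem

### 2.1. Regularity and scalings

We use the following result, see [6, Chapters III, VIII, IX].

**(R)** For a bounded weak solution in a cylinder, $u$ and $\nabla u$ are locally Hölder continuous up to the top. The bounds depend only on $N$, $p$, $\sup|u|$ and the distance to the parabolic boundary.

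By the classical theory, $u$ is smooth where $\nabla u\ne0$. Convergence of solutions will always mean locally uniform convergence of $u$ and $u_x$. By (R), locally bounded sequences have convergent subsequences.

Given $\sigma$, the equation is invariant under the commuting transformations
$$u_r(x,t)=r^{-\sigma}u(rx,r^\beta t),\quad r>0,\qquad S_cu(x,t)=c\,u(x,|c|^{p-2}t),\quad c\in\mathbb R.\tag{2.1}$$
We have $S_aS_b=S_{ab}$, and we write $G^c=S_cG$. The substitution
$$u=e^{-\sigma\tau}w(y,\tau),\qquad y=e^\tau x,\qquad t=-e^{-\beta\tau}/\beta\tag{2.2}$$
leads to
$$w_\tau=\Delta_pw-yw_y+\sigma w.\tag{2.3}$$
The map $u\mapsto u_r$ becomes a translation in $\tau$, and the stationary equation is $(\mathbf E_w)$.

### 2.2. The phase plane

For $y>0$, set $X=y^{-\gamma}w$, $Y=y^{-\gamma-1}\phi(w')$ and $s=-\ln y$. Then $(\mathbf E_w)$ becomes
$$\dot X=\gamma X-\psi(Y),\qquad\dot Y=\sigma X+(\gamma+N)Y-\psi(Y).\tag{$\mathbf S$}$$
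With $J=X-Y$, this reads
$$\dot J=(\gamma-\sigma)J-(N+\sigma)Y,\qquad\dot Y=\sigma J+(\gamma+N+\sigma)Y-\psi(Y).\tag{2.4}$$
Since $\psi$ is increasing, (2.4) generates a locally Lipschitz semiflow for increasing $s$. In particular, a solution with $(w,w')\ne(0,0)$ at some $y>0$ has no double zero for larger $y$. Away from the origin, the trajectories cross $\{Y=0\}$ transversally.

We say that a trajectory, or any of its points, *escapes* if it is unbounded as $s\to+\infty$. We say that $w$ is *regular* if $w\in C^1([0,\infty))$, $w(0)\ne0$ and $w'(0)=0$.

The next proposition collects what we take from [4]. There $\alpha=-\sigma$ and $\varepsilon=-1$; the numbering is that of the arXiv version.

**Proposition 2.1** ([4]). *Let $0<\sigma<\gamma$.*

*(i) The Cauchy problem for $(\mathbf E_w)$ at $y>0$, with data different from $(0,0)$, has a unique local solution. The regular solutions are determined by $w(0)$, and form two opposite trajectories (Proposition 3.1, Theorem 3.3).*

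*(ii) Exactly two nonzero trajectories $\pm\mathcal T_\sigma$ tend to the origin as $y\to\infty$. On $\mathcal T_\sigma$, the function $y^{-\sigma}w$ has a positive limit and $yw'/w\to\sigma$ (Propositions 3.8, 4.1, 4.2, Theorem 5.3).*

*(iii) If $\mathcal T_\sigma$ is bounded, every solution with an escaping trajectory has infinitely many zeros as $y\to\infty$ (Theorems 9.6, 9.10–9.12).*

*(iv) $\mathcal T_\sigma$ is bounded for $\sigma=(p-1)/(p-2)$ (Lemma 9.7).*

By (i), the solutions depend continuously on their data and on $\sigma$ as long as they have no double zero. For $N=1$ the point $y=0$ is not singular, and this remains true across it.

**Lemma 2.2.** *(i) There is a disc $D_1$, independent of $\sigma$, with the following property. A trajectory which is outside $D_1$ at some time stays outside, escapes, and afterwards meets $\{Y=0\}$ at most once. In particular, escaping is an open condition on the point and on $\sigma$.*

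*(ii) The flux $F=y^{N-1}\phi(w')$ has a limit $F(0)$ as $y\to0$, locally uniformly in the data and in $\sigma$. The trajectory escapes if and only if $F(0)\ne0$ or $w$ is regular. For $N=1$ this means $(w(0),w'(0))\ne(0,0)$.*

**Proof.** (i) Since $\sigma<\gamma$ and $\psi$ is sublinear, we have $X\dot X+Y\dot Y\ge\frac\gamma4(X^2+Y^2)$ outside a large disc.

Consider the sector $\{Y>0,\ Y+2\gamma X>0\}$. On its side $Y=0$ we have $\dot Y=\sigma X>0$. On its other side,
$$\dot Y+2\gamma\dot X=\Big(N-\frac\sigma{2\gamma}\Big)Y-(1+2\gamma)\psi(Y),$$
which is positive for large $Y$. So a trajectory meeting $\{Y=0\}$ outside a large disc enters this sector or its opposite, and stays there.

(ii) The linear part of $(\mathbf S)$ has the eigenvalues $\gamma$ and $\gamma+N$. Hence $|Y|\le C_\delta e^{(\gamma+N+\delta)s}$ for $s\ge0$ and any $\delta>0$. Since $p-1>1$, the first equation then gives
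$$|X|+|\psi(Y)|\le Ce^{\mu s}\tag{2.5}$$
for some $\mu\in(\gamma,\gamma+N)$. Now $F=e^{-(\gamma+N)s}Y$ satisfies $\dot F=e^{-(\gamma+N)s}(\sigma X-\psi(Y))$, and the convergence follows. If $F(0)\ne0$, then $Y$ is unbounded.

Suppose $F(0)=0$. Then (2.5) gives $|Y|\le Ce^{\mu s}$, so $\mu$ can be replaced in (2.5) by any number greater than $\max(\gamma,\mu/(p-1))$. After finitely many steps, $e^{-\gamma s}\psi(Y)$ decays exponentially. Then $w=e^{-\gamma s}X$ has a limit $w(0)$ and $Y=O(e^{\gamma s})$, that is $\phi(w')=O(y)$.

If $w(0)\ne0$, then $w$ is regular and $X$ is unbounded. If $w(0)=0$, the equation gives $M^{p-1}\le Cy^2M$ for $M=\max_{[0,y]}|w'|$. Thus $M\le Cy^{\gamma-1}$, and the trajectory is bounded. ∎

**Lemma 2.3.** *(i) Let $\sigma^i\to\sigma\in(0,\gamma)$. Along a subsequence, there are points $P_i\in\mathcal T_{\sigma^i}$ converging to some $P\in\mathcal T_\sigma$, such that $X,Y>0$ on the arcs from the origin to these points.*

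*(ii) If $\mathcal T_\sigma$ escapes, there is an open set $\mathcal U$, containing the origin and $\pm\mathcal T_\sigma$, in which the escaping points are dense.*

**Proof.** Let $(\hat J,\hat Y)$ be the difference of two solutions of (2.4), and let $H=\hat J^2-\hat Y^2$. Then
$$\tfrac12\dot H=(\gamma-\sigma)\hat J^2-(N+2\sigma)\hat J\hat Y+(a-\gamma-N-\sigma)\hat Y^2,$$
where $a$ is a difference quotient of $\psi$. This quotient is large near the origin. So there is a closed disc $D_0$ centred at the origin, locally independent of $\sigma$, such that
$$\dot H\ge c_0(\hat J^2+\hat Y^2),\qquad c_0>0,$$
while both solutions are in $D_0$. This has three consequences.

(a) A solution staying in $D_0$ for all $s\le0$ is square integrable there, and so tends to the origin as $s\to-\infty$. It is zero or lies on $\pm\mathcal T_\sigma$.

(b) Let $\Sigma$ be the set of points whose trajectories stay in $D_0$ for all $s\ge0$. For two such points $H\le0$, since otherwise $H$ would grow exponentially. Thus $\Sigma$ lies in a Lipschitz graph.

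(c) On $\mathcal T_\sigma$ we have $J^2-Y^2>0$ until it leaves $D_0$, and it does leave. Hence $X>0$ on this arc. Also $Y>0$ there, because this holds near the origin, and $\dot Y=\sigma X>0$ when $Y=0$.

For (i), let $P_i$ be the first point of $\mathcal T_{\sigma^i}$ on $\partial D_0$, and apply (a) and (c) to a limit point.

For (ii), consider points outside $\Sigma$ tending to the origin. Their trajectories first reach $\partial D_0$ after times tending to infinity. By (a), the points so reached accumulate only on $\pm\mathcal T_\sigma$, so they eventually escape by Lemma 2.2. Hence, in some open disc around the origin, every point outside $\Sigma$ escapes. We take for $\mathcal U$ the union of this disc and of the set of escaping points. ∎

## 3. Sign properties

We denote by $Z(f)$ the number of sign changes of $f$. Points $x_0<\dots<x_j$ are *alternating* for $f$ if $f(x_i)f(x_{i+1})<0$ for all $i$. The next lemma is the classical weak form of Sturm's first theorem, see [12] and [8]. We recall the proof because we need a variant.

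**Lemma 3.1.** *Let $d$ be the difference of two solutions in $\mathcal R=[a,b]\times[t_1,t_2]$, with $a=-b$ if $N\ge2$.*

*(i) Alternating points of $d(\cdot,t_2)$ in $(a,b)$ belong to distinct components of $\mathcal R\cap\{d\ne0\}$.*

*(ii) If $d\ne0$ on the lateral sides, then $Z(d(\cdot,t))$ is nonincreasing.*

*(iii) Suppose moreover that $Z(d(\cdot,t_1))\le j$, and that $d(\cdot,t)$ has $j+1$ alternating points for some $t$. Then the sign of $d$ at the last of them is its sign on the side $x=b$.*

**Proof.** Every component $\Omega$ of $\{d\ne0\}$ meets the parabolic boundary. Otherwise, suppose for instance that $d>0$ on $\Omega$, and take $k$ slightly smaller than $\max_\Omega d$. We test the difference of the equations with $(d-k)_+\mathbf 1_\Omega$, using Steklov averages, and symmetrizing $\Omega$ if $N\ge2$. Since $\phi$ is increasing, this function vanishes, which is absurd.

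If two alternating points were in the same component, an arc joining them would enclose a component of the opposite sign. That component could not meet the parabolic boundary. This proves (i).

Under the assumption of (ii), each component meets the bottom. Alternating points are then joined to the bottom by disjoint arcs, which preserve their order. This gives (ii). If (iii) failed, the point $b$ would provide one more sign change, contradicting (ii). ∎

**Lemma 3.2.** *Let $d$ be the difference of two solutions of (2.3) for $y\in[y_1,y_2]$, with $y_1>0$ if $N\ge2$. Suppose that $d_y$ never vanishes at $y_1$ or $y_2$. Extend $d(\cdot,\tau)$ to a $C^1$ function on $\mathbb R$, affine on each side of $[y_1,y_2]$. Then $Z(d(\cdot,\tau))$, counted on $\mathbb R$, is nonincreasing.*

**Proof.** On a compact interval of $\tau$, we have $d\ne0$ for large $|y|$. We repeat the preceding proof for $e^{-\sigma\tau}d$ on a large rectangle. On a component which avoids the parabolic boundary, the maximum of $e^{-\sigma\tau}|d|$ is attained only where $d_y=0$, hence in $y_1<y<y_2$. So, for $k$ close to this maximum, the test function is supported in that strip. There $e^{-\sigma\tau}d$ is the difference of two solutions of $(\mathbf E_u)$, by (2.2). ∎

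## 4. Existence of the eigenprofiles

**Lemma 4.1.** *For a given $\sigma$ there is at most one normalized eigenprofile $w$. Let $G$ be the associated solution (1.1).*

*(i) The function $w$ is even or odd. It has a finite number $n\ge1$ of zeros, all simple, and $n-1$ critical points, which are positive maxima or negative minima. The other eigenprofiles of exponent $\sigma$ are those of the $G^c$, $c\ne0$.*

*(ii) We have $|G|\le C(|x|^\sigma+|t|^\kappa)$ and $G(x,0)=|x|^\sigma(\operatorname{sign}x)^n$.*

*(iii) For $a\ne b$, the function $(G^a-G^b)(\cdot,-1)$ has exactly $n$ zeros, all simple. For large $L$, the function $G^a-G^b$ does not vanish on $\{|x|\ge L,\ -1\le t\le0\}$, and has the sign of $a-b$ for $x\ge L$.*

**Proof.** On each half-line, the trajectory of an eigenprofile is $\pm\mathcal T_\sigma$, by (1.2). Hence $w(-y)=\pm\lambda^{-\gamma}w(\lambda y)$ for $y\ge0$ and some $\lambda>0$. Comparing values and derivatives at $0$ gives $\lambda=1$. Uniqueness up to $S_c$ follows from Proposition 2.1.

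There is no double zero, and by Lemma 2.2 there are finitely many critical points. At each of them $\Delta_pw=-\sigma w\ne0$. Since $|w|\to\infty$ at $\pm\infty$, (i) follows. Assertion (ii) is immediate.

As $|x|\to\infty$, we have $G^c(x,t)/G(x,0)\to c$, uniformly for bounded $c$ and $t$. This gives the last part of (iii). The zeros of $(G^a-G^b)(\cdot,-1)$ are simple by Proposition 2.1(i). Assume $|b|\le|a|$, and replace $b$ by $\theta b$, $0\le\theta\le1$. The zeros remain simple and bounded, so their number equals its value at $\theta=0$, which is $n$. ∎

**Lemma 4.2.** *If two eigenprofiles have exponents $\sigma<\tilde\sigma$, their numbers of zeros satisfy $n<\tilde n$.*

**Proof.** Let $G,\tilde G$ be the normalized solutions. Under the scaling (2.1) of exponent $\tilde\sigma$, the function $\tilde G$ is fixed and $G_r\to0$ as $r\to\infty$. Hence, on a large rectangle $[-Lr,Lr]\times[-r^{\tilde\beta},0]$, the difference $\tilde G-G$ has $\tilde n$ zeros on the bottom, has none on the sides, and is positive on the right side.

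Under the scaling of exponent $\sigma$, this difference tends to $-G$ as $r\to0$. So at some time it has $n+1$ alternating points, and it is negative at the last one. Lemma 3.1(ii) gives $n+1\le\tilde n$. ∎

**Proof of Theorem 1.1.** Let $\mathcal S$ be the set of $\sigma\in(0,\gamma)$ for which $\mathcal T_\sigma$ escapes. It is open by Lemmas 2.2 and 2.3. It contains every exponent of an eigenprofile, in particular $p'$, and does not contain $(p-1)/(p-2)$.

For $\sigma\in\mathcal S$, let $\nu(\sigma)<\infty$ be the number of crossings of $\{Y=0\}$ by $\mathcal T_\sigma$; thus $\nu(p')=0$. This function has two properties.

(a) *Near $\sigma\in\mathcal S$, it takes only the values $\nu(\sigma)$ and $\nu(\sigma)+1$. It is constant there unless $\sigma$ is the exponent of an even eigenprofile, which then has $2\nu(\sigma)+2$ zeros.*

Indeed, follow $\mathcal T_\sigma$ up to a point outside $D_1$ and beyond its last crossing. By Lemma 2.3(i), the trajectories for nearby exponents have exactly $\nu(\sigma)$ crossings up to there. By Lemma 2.2(i), they have at most one more. If $F(0)\ne0$ they have none, by the uniform convergence of $F$. If $F(0)=0$, the solution is regular and its even extension is an eigenprofile.

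(b) *If $\sigma^i\in\mathcal S$ tends to $\sigma_*\in(0,\gamma)\setminus\mathcal S$, then $\nu(\sigma^i)\to\infty$.*

Indeed, take points of $\mathcal T_{\sigma^i}$ on a fixed circle surrounding $D_1$. Any limit point escapes for $\sigma_*$. By Proposition 2.1(iii), its trajectory crosses $\{Y=0\}$ infinitely often, and we conclude by continuous dependence.

Suppose that a component of $\mathcal S$ had a left endpoint $\sigma_*>0$. By (a) and (b), there would be eigenprofiles with exponents decreasing to $\sigma_*$ and with more and more zeros. This contradicts Lemma 4.2. Therefore $\mathcal S=(0,\bar\sigma)$ for some $\bar\sigma\in(p',(p-1)/(p-2)]$.

For $j\ge0$, set $\sigma_{2j+2}=\sup\{\sigma\in\mathcal S:\nu(\sigma)\le j\}$. This number is smaller than $\bar\sigma$ by (b). By (a), $\nu(\sigma_{2j+2})=j$, and $\sigma_{2j+2}$ is the exponent of an eigenprofile with $2j+2$ zeros.

Let $N=1$. On $\mathcal T_\sigma$, the sign of $w(0)$ is locally constant in $\sigma$ where it is not zero, and it equals $(-1)^j$ at $\sigma_{2j}$. So $w(0)$ vanishes at some $\sigma_{2j+1}\in(\sigma_{2j},\sigma_{2j+2})$. The odd extension is an eigenprofile, with $2j+1$ zeros by Lemma 4.2. We also have $\sigma_1=1$.

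By Lemma 4.2, the sequence is increasing and there is no other exponent. It tends to $\bar\sigma$, because $\nu$ is locally bounded in $\mathcal S$.

Finally, for $\sigma\ge\bar\sigma$ the trajectory $\mathcal T_\sigma$ is bounded, so $|w|+y|w'|\le Cy^\gamma$. The even extension of $w$ gives (2). ∎

## 5. Asymptotic behaviour of the bounded orbits

From now on $Q=[-1,1]\times[-1,0]$.

**Proposition 5.1.** *Let $0<\sigma<\bar\sigma$, and let $v$ be a solution in $Q$, or in $\mathbb R\times(-\infty,0]$, such that*
$$|v|\le C(|x|^\sigma+|t|^\kappa).\tag{5.1}$$

*(i) Any nonzero limit of $v_r$ along a sequence $r\to0$ has the form $G_n^c$, with $\sigma=\sigma_n$. If $v$ is defined in $\mathbb R\times(-\infty,0]$, the same holds for $r\to\infty$.*

*(ii) If $v$ is defined in $\mathbb R\times(-\infty,0]$ and $v\not\equiv0$, at least one of these limits is nonzero.*

**Proof.** Let $w(y,\tau)$ be associated to $v$ by (2.2). By (R) applied to the functions $v_r$, it satisfies (1.2) with a constant independent of $\tau$. When $v$ is only defined in $Q$, this holds for large $\tau$ and $|y|\le e^\tau/2$. We treat two situations together.

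(A) $W$ is the limit of $w(\cdot,\tau^k+\cdot)$, where $\tau^k\to+\infty$ or $\tau^k\to-\infty$.

(B) $W=w$, and $w\to0$ both as $\tau\to+\infty$ and as $\tau\to-\infty$.

It suffices to show that $W$ is independent of $\tau$. In case (B) this gives $v\equiv0$. In case (A), since $\mathcal T_\sigma$ escapes, $W$ is then zero or an eigenprofile.

By reflection we only consider $y>0$. Let
$$P(y,\tau)=\big(y^{-\gamma}W,\ y^{-\gamma-1}\phi(W_y)\big),$$
and let $\mathcal U$ be given by Lemma 2.3. We claim that
$$P(y_0,\tau_0)\in\mathcal U\ \text{ and }\ W_y(y_0,\tau_0)\ne0\quad\Longrightarrow\quad W_\tau(y_0,\tau_0)=0.\tag{5.2}$$
Suppose on the contrary that $W_yW_\tau\ne0$ in a small neighbourhood $\mathcal V$ of such a point. Fix $\tau_2$ later than $\mathcal V$.

*Step 1: choice of a stationary solution.* For $(y,\tau)\in\mathcal V$, let $\Phi$ be the solution of $(\mathbf E_w)$ tangent to $W(\cdot,\tau)$ at $y$. At the point of tangency,
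$$W_\tau=(p-1)|W_y|^{p-2}(W_{yy}-\Phi'').\tag{5.3}$$
At $(y_0,\tau_0)$, the map $(y,\tau)\mapsto(\Phi(y_0),\Phi'(y_0))$ has the partial derivatives $(0,W_{yy}-\Phi'')$ and $(W_\tau,W_{y\tau})$. They are independent, by (5.3).

The escaping points are open, and dense in $\mathcal U$. So these tangent solutions include a nonempty open set $\mathcal O$ of escaping solutions, where a solution is identified with its data at $y_0$. They have no double zero on $(0,\infty)$. If $N=1$, they extend to $\mathbb R$ with no double zero. For each $a$ in their domain, $\Phi\mapsto(\Phi(a),\Phi'(a))$ is a homeomorphism of $\mathcal O$ onto an open set.

The following subsets of $\mathcal O$ are meagre.

- The solutions which are regular, or whose trajectory on a half-line is $\pm\mathcal T_\sigma$. Indeed, a trajectory is a meagre subset of the plane.
- The solutions tangent somewhere to $W(\cdot,\tau_2)$.

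For the second set, suppose that the tangency occurs at $y\in[a,b]\subset(0,\infty)$. The phase point of $\Phi$ at $a$ is then the image of $P(y,\tau_2)$ by the semiflow after the time $\ln(y/a)$. The curve $y\mapsto(y,P(y,\tau_2))$ is smooth where $W_y\neq0$, and the rest of it lies on the $C^1$ curve $y\mapsto(y,y^{-\gamma}W,0)$. Since the semiflow is locally Lipschitz, these phase points form a compact set of measure zero. If $N=1$, the negative half-line is treated in the same way, and a tangency at $0$ concerns at most one solution.

By Baire's theorem we can choose $\Phi\in\mathcal O$ outside both sets. Then $|\Phi'|/|y|^{\sigma-1}$ is unbounded at $+\infty$, and also at $-\infty$ if $N=1$. If $N\ge2$, then $F(0)\ne0$, so $|\Phi'|\to\infty$ at $0$. By (1.2), we can choose $y_1$ on the left of $\mathcal V$ and $y_2$ on its right such that
$$|\Phi'(y_i)|>\sup_\tau|w_y(y_i,\tau)|,\qquad i=1,2.$$
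Here $\tau$ is large if $v$ is only defined in $Q$. Thus Lemma 3.2 applies to $d=w-\Phi$ and to $D=W-\Phi$, extended affinely.

*Step 2: proof of (5.2).* The function $D(\cdot,\tau_2)$ has a finite number $j$ of zeros, all simple. Let $(y_*,\tau_*)\in\mathcal V$ be a point of tangency of $\Phi$. By Lemma 3.2, $Z(D(\cdot,\tau_*))\ge j$.

At $(y_*,\tau_*)$ we have $D=D_y=0$, and $D_\tau D_{yy}>0$ by (5.3). So, at a slightly earlier time $\tau_1$, the sign changes already present persist and there are two more near $y_*$. Hence
$$Z(D(\cdot,\tau_1))\ge j+2.$$

In case (A) we deduce, for all large $k$,
$$Z(d(\cdot,\tau^k+\tau_2))=j,\qquad Z(d(\cdot,\tau^k+\tau_1))\ge j+2.$$
There are large $k,l$ with $\tau^k+\tau_2<\tau^l+\tau_1$, which contradicts Lemma 3.2.

In case (B), for all large $|\tau|$, the number $Z(D(\cdot,\tau))$ equals the number of zeros of the extension of $\Phi$, since they are simple. Being monotone, it is constant. This is again a contradiction.

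*Step 3: conclusion.* Suppose that $P(y,\tau)\in\mathcal U$ for all $y>a$ and all $\tau$. By (5.2), for $y>a$ the continuous function $\tau\mapsto W_y(y,\tau)$ is locally constant where it is not zero. Hence it is constant. If $W_y\not\equiv0$ for $y>a$, then (5.2) shows that $W$ is independent of $\tau$ there. If $W_y\equiv0$ for $y>a$, then $W_\tau=\sigma W$, and $W=0$ there because it is bounded in $\tau$.

By (1.2), this applies for large $a$. Let $a_*$ be the infimum of the $a>0$ such that $W$ is independent of $\tau$ for $y>a$. If $a_*>0$, then $P(a_*,\tau)$ is a point of $\{0\}\cup\pm\mathcal T_\sigma\subset\mathcal U$ which does not depend on $\tau$. By (R), $P$ is continuous in $y$ uniformly in $\tau$. So the preceding argument applies to some $a<a_*$, which is absurd. Thus $a_*=0$. ∎

## 6. The case of order $\sigma<\bar\sigma$

By translations and the scalings (2.1), we may assume that $u$ is a solution in a neighbourhood of $Q$ in $\{t\le0\}$, with $u(0,0)=0$.

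The natural shape of the cylinders depends on the unknown size of $u$. We therefore define
$$R(x,t)=\max\big(|x|,(|u(x,t)|^{p-2}|t|)^{1/p}\big),$$
$$\omega(r)=\sup\{|u(x,t)|:(x,t)\in Q,\ R(x,t)\le r\}.$$
We call *order* of $u$ the number $\liminf_{r\to0}\ln\omega(r)/\ln r$, which may be infinite. It is positive because $u$ is Hölder continuous. Since $|u|\le\omega(R)$, for any $\sigma\in(0,\gamma)$ we have
$$\omega(r)\le Cr^\sigma\ \text{ for all }r\quad\Longrightarrow\quad|u|\le C'(|x|^\sigma+|t|^\kappa)\ \text{ in }Q.\tag{6.1}$$

**Theorem 6.1.** *If the order $\sigma$ of $u$ is smaller than $\bar\sigma$, then $\sigma=\sigma_n$ for some $n$, and $u_r\to G_n^c$ as $r\to0$ for some $c\ne0$.*

We first exclude slowly varying amplitudes. Let $\sigma=\sigma_n$ and $G=G_n$. We call a sequence $(r_k,c_k)$, with $c_k\ne0$, *tangent* if
$$r_k\to0,\qquad T_k:=|c_k|^{2-p}r_k^\beta\to0,\qquad U_k:=S_{1/c_k}u_{r_k}\to G\ \text{ in }\mathbb R\times(-\infty,0].$$

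**Lemma 6.2.** *For any tangent sequence, $c_k$ has a finite nonzero limit. This limit is the same for all tangent sequences.*

**Proof.** Let $\delta\in(0,1)$ and $\lambda=1\pm\delta$. Take $L$ as in Lemma 4.1(iii) for $G-G^\lambda$. Fix a large $k$, and consider
$$d=(u-G^{\lambda c_k})/c_k\qquad\text{in }[-Lr_k,Lr_k]\times[-T_k,0].$$
After rescaling, $d$ becomes $U_k-G^\lambda$. Thus $d$ has $n$ zeros on the bottom, has none on the sides, and has the sign of $1-\lambda$ on the right side.

Let $\ell\in[-\infty,\infty]$ be the limit of a subsequence of $c_j/c_k$ as $j\to\infty$, and suppose that $\ell\ne\lambda$. If $\ell$ is finite, then along this subsequence
$$S_{1/c_k}u_{r_j}-G^\lambda=S_{c_j/c_k}U_j-G^\lambda\to G^\ell-G^\lambda.$$
If $\ell$ is infinite, then $U_j-G^{\lambda c_k/c_j}\to G$.

In both cases, Lemma 4.1(iii) provides $n+1$ alternating points for $d$, at a common time and arbitrarily close to $(0,0)$. At the last of them, $d$ has the sign of $\ell-\lambda$. By Lemma 3.1(iii), $\ell-\lambda$ and $1-\lambda$ have the same sign.

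Using both values of $\lambda$, we obtain $|\ell-1|\le\delta$ for every limit point $\ell$. Since $\delta$ is arbitrary, $c_j$ has a finite nonzero limit. Two tangent sequences can be interlaced, so their limits agree. ∎

**Proof of Theorem 6.1.** *Step 1: choice of the scales.* Set
$$f(\xi)=\ln\omega(e^{-\xi})+\sigma\xi,\qquad\xi\in\mathbb R.$$
It is bounded above on each half-line $(-\infty,A]$, and $\limsup_{\xi\to\infty}f(\xi)/\xi=0$.

For each $k$, choose $\xi_k'\ge0$ with $f(\xi_k')+\xi_k'/k\ge k$. If $f$ is not bounded above, we require in addition that $f(\xi_k')\ge k$. The function $f(\xi)-|\xi-\xi_k'|/k$ is bounded above; let $\xi_k$ realize its supremum up to $1$. Then
$$f(\xi)\le f(\xi_k)+|\xi-\xi_k|/k+1\qquad\text{for all }\xi,\tag{6.2}$$
$$f(\xi_k)+\xi_k/k\ge k-1,\qquad f(\xi_k)\ge f(\xi_k')-1.\tag{6.3}$$

Set $r_k=e^{-\xi_k}$, $\mu_k=\omega(r_k)$ and $a_k=\mu_kr_k^{-\sigma}=e^{f(\xi_k)}$. By (6.3), $r_k\to0$ and $\mu_k\ge r_k^{\sigma+1/k}$. Since $\sigma<\gamma$, it follows that
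$$a_k^{2-p}r_k^\beta=\mu_k^{2-p}r_k^p\to0.$$
Moreover $a_k\to\infty$ if $f$ is not bounded above.

*Step 2: a nonzero limit.* The solutions
$$v^k(x,t)=S_{1/a_k}u_{r_k}(x,t)=\mu_k^{-1}u(r_kx,\mu_k^{2-p}r_k^pt)$$
are defined on sets which exhaust $\mathbb R\times(-\infty,0]$. By (6.2),
$$|v^k|\le e\max\big(R_k^{\sigma-1/k},R_k^{\sigma+1/k}\big),\qquad R_k=\max\big(|x|,(|v^k|^{p-2}|t|)^{1/p}\big).$$
As $\sigma<\gamma$, they are locally uniformly bounded. A subsequence converges to a solution $v$ satisfying (5.1).

By the definition of $\omega$, we have $|v^k|\ge1/2$ at some point with $|x|\le1$ and $|t|\le2^{p-2}$. Hence $v\not\equiv0$. Proposition 5.1 now gives $\sigma=\sigma_n$, and $v_{\lambda_i}\to G_n^b$ for some sequence $\lambda_i$ and some $b\ne0$.

If $k_i$ increases fast enough, then $(\lambda_ir_{k_i},ba_{k_i})$ is a tangent sequence. By Lemma 6.2, $ba_{k_i}$ has a finite limit $c\ne0$.

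*Step 3: convergence.* In particular $f$ is bounded above. By (6.1), $u$ satisfies (5.1), so the family $(u_r)$ is relatively compact as $r\to0$. Its limit set is connected, and contains $G_n^c$ by Step 2.

By Proposition 5.1, any nonzero limit has the form $G_n^{c'}$. It provides a tangent sequence with constant amplitude $c'$, so $c'=c$. The limit set is therefore contained in $\{0,G_n^c\}$, and being connected it reduces to $G_n^c$. ∎

## 7. The case of order $\sigma\ge\bar\sigma$

We show that this case occurs only at frozen points. We first prove that a small perturbation hardly propagates over a solution with a small gradient.

**Lemma 7.1.** *For every $A>0$ there is $\eta>0$ with the following property. Let $u,g$ be solutions in $Q$, with $|u_x|\le A$ and $|g_x|\le\epsilon\le1$, and let $t'\in(-1,0]$. Let $\Omega$ be a component of $\{u\ne g\}$ in $[-1,1]\times[-1,t']$ which does not meet $\{t=-1\}$, and on which $|u-g|\le\eta$. Then for every $M>0$,*
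$$|u-g|\le C(M,A,N,p)\,\epsilon^M\qquad\text{in }\Omega\cap\{|x|\le1/2\}.$$

**Proof.** Set $h=|u-g|$ on $\Omega$, symmetrized if $N\ge2$, and $h=0$ elsewhere. We regard $h(\cdot,t)$ as a function on the unit ball of $\mathbb R^N$, where it is $(A+1)$-Lipschitz. We may assume $\eta\le1$. For $1/2\le r\le1$, let $I(r)=\sup_t\int_{B_r}h^2$. The Lipschitz bound gives
$$\sup_t\sup_{B_r}h\le C\,I(r)^{1/(N+2)}.\tag{7.1}$$

On $\Omega$ we can write $\phi(u_x)-\phi(g_x)=a\,(u-g)_x$, with $0\le a\le C(\epsilon+|h_x|)^{p-2}$. Let $\zeta(x)\in[0,1]$ be a radial cut-off function. We test the difference of the equations with $(h-k)_+\zeta^p$ and let $k\to0$. Since $h(\cdot,-1)=0$, we get
$$\frac12\int h^2(\cdot,t)\,\zeta^p\le\int_{-1}^t\!\!\int a\,|h_x|\,\zeta^{p-1}\big(p\,h|\zeta'|-|h_x|\zeta\big).$$
The integrand is positive only where $|h_x|\zeta\le p\,h|\zeta'|$. There it is at most $C(\epsilon+h|\zeta'|)^{p-2}h^2|\zeta'|^2$. With $\theta=(p-2)/(N+2)$, (7.1) then gives
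$$I(r)\le C(r'-r)^{-p}\big(\epsilon^{p-2}+I(r')^\theta\big)I(r'),\qquad\tfrac12\le r<r'\le1.\tag{7.2}$$

Suppose that $I(3/4)^\theta>\epsilon^{p-2}$. Then $I_j=I(3/4+2^{-j-2})$ satisfies $I_{j+1}\le C2^{pj}I_j^{1+\theta}$ and $I_0\le C\eta^2$. For small $\eta$ this forces $I_j\to0$, a contradiction.

Hence $I(3/4)^\theta\le\epsilon^{p-2}$. Applying (7.2) in $j$ equal steps from $3/4$ to $1/2$, we obtain $I(1/2)\le C_j\epsilon^{j(p-2)}$ for every $j$. We conclude by (7.1). ∎

**Theorem 7.2.** *Let $u$ be as in Section 6. If $u(\cdot,-1)$ or $u_x(\cdot,-1)$ has no zero in $[-1,1]$, then the order of $u$ is smaller than $\bar\sigma$.*

**Proof.** Let $\eta$ be given by Lemma 7.1 with $A=\sup_Q|u_x|$.

Consider the solutions $g$ with $|g|\le\eta/4$ in $Q$. Suppose that $|u-g|>\eta$ at two points in different components of $\{u\ne g\}$ in $[-1,1]\times[-1,t']$. Then $|u|\ge3\eta/4$ at these points, and $|u|\le\eta/4$ somewhere on the segment between them. By the uniform continuity of $u$, the number of components on which $\sup|u-g|>\eta$ is therefore at most some $K$, independent of $g$ and $t'$.

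Fix $n\ge K+2$. Let $G=G_n$ and $\sigma=\sigma_n$, and let $y_0<\dots<y_n$ be alternating points for $G(\cdot,-1)$. We take $g=G^c$ with $c>0$ small, so that $|g|+|g_x|\le Cc$ in $Q$. By the assumption, $(u-g)(\cdot,-1)$ has at most one zero. So at most two components meet $\{t=-1\}$.

Suppose that the order of $u$ is at least $\bar\sigma$, and fix $\tilde\sigma\in(\sigma,\bar\sigma)$. By (6.1), $|u|\le C(|x|^{\tilde\sigma}+|t|^{\tilde\kappa})$ with $\tilde\kappa>\kappa$. For a large fixed $L$, set
$$x_i=c^Ly_i,\qquad t'=-c^{L\beta+2-p}.$$
Then
$$g(x_i,t')=c^{1+L\sigma}G(y_i,-1),\qquad|u(x_i,t')|\le C\big(c^{L\tilde\sigma}+c^{(L\beta+2-p)\tilde\kappa}\big).$$
Since $\tilde\sigma>\sigma$ and $\beta\tilde\kappa>\sigma$, we can fix $L$ so that $u(x_i,t')=o(c^{1+L\sigma})$ as $c\to0$. For small $c$, the $x_i$ are thus alternating for $(u-g)(\cdot,t')$, and
$$|u-g|(x_i,t')\ge c^{2+L\sigma}.\tag{7.3}$$

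By Lemma 3.1(i), these points lie in $n+1\ge K+3$ distinct components. One of these components does not meet $\{t=-1\}$ and satisfies $|u-g|\le\eta$. Lemma 7.1, with $\epsilon=Cc$ and $M=3+L\sigma$, contradicts (7.3) for small $c$. ∎

**Proof of Theorem 1.2.** We translate the point to the origin and subtract $u(0,0)$.

If the order is smaller than $\bar\sigma$, Theorem 6.1 gives (1.3), and $n$ and $c$ are determined by $u(\cdot,0)$. Since $(w_n(0),w_n'(0))\ne(0,0)$, the expansions (1.3) at $x=0$ show that the point is not frozen. Hence the order at a frozen point is at least $\bar\sigma$, and (6.1) gives the estimate in (1).

Conversely, suppose that the point is not frozen. Then $(u,u_x)(0,t_1)\ne(0,0)$ for some $t_1<0$. The scalings (2.1) allow us to dilate $x$ and $t$ independently. So we may assume that $t_1=-1$ and that the hypothesis of Theorem 7.2 holds. The order is then smaller than $\bar\sigma$, and (2) follows. ∎

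## 8. The critical points when $N=1$

**Proof of Theorem 1.3.** We assume that $(x_0,t_0)=(0,0)$ and $u(0,0)=0$. Lemma 3.1 and (1.3) have the following consequence.

(∗) Suppose that $u-a$, with $a$ constant, does not vanish on the sides of a rectangle and has at most $j$ sign changes on its bottom. Consider a point above the bottom which is not frozen and where $u=a$. Its multiplicity is at most $j$. If it equals $j$, its amplitude $c$ has the sign of $u-a$ on the right side.

Note also that a critical point which is not frozen has multiplicity at least $2$. If the multiplicity is $2$ and the amplitude is positive, it is a strict local minimum of $u(\cdot,t)$.

By (1.3), there are $\delta,L>0$ such that $u_x\ne0$ when $t\le0$, $x\ne0$ and $L|t|^{1/\beta_n}\le|x|\le\delta$. This proves (ii).

(i) It remains to count the critical points of $u_r(\cdot,-1)$ in $[-L,L]$ for small $r$. They accumulate only at the $n-1$ critical points of $G_n^c(\cdot,-1)$, and there is at least one near each of these.

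Consider for instance a minimum $x_*$ of $G_n^c(\cdot,-1)$, with value $a_*<0$. The corresponding critical value of $G_n^c(\cdot,t)$ is $|t|^\kappa a_*$, which increases with $t$. So there is a small rectangle, with $(x_*,-1)$ in the middle of its top, such that $G_n^c-a_*$ is positive on the sides and has exactly two zeros, both simple, on the bottom. We take it so narrow that $x_*$ is the only critical point on the top.

The properties on the sides and on the bottom persist for $u_r-a$, when $r$ is small and $a$ is close to $a_*$. We apply this to the value $a$ of $u_r$ at any critical point on the top. That point is not frozen, because $u_r-a$ has no double zero on the bottom. By (∗), it has multiplicity $2$ and is a strict local minimum. Since all the critical points on the top are strict local minima, there is only one.

(iii) No point of $[-\delta,\delta]\times\{0\}$ is frozen, so no point above this segment is frozen. For small $t>0$, any critical point in $[-\delta,\delta]$ is close to $0$, and so is its value $a$. We can thus apply (∗) in $[-\delta,\delta]\times[0,t]$.

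If $n$ is odd, $u(\cdot,0)$ is strictly monotone. Then $j=1$ and there is no critical point.

If $n$ is even, and for instance $c>0$, then $j=2$ and $u-a>0$ on the sides. Every critical point has multiplicity $2$ and is a strict local minimum, so there is at most one. There is one, because $u_x(\pm\delta,t)$ have opposite signs. ∎

**Proof of Corollary 1.4.** The equation $z_t=\phi(z)_{xx}$ provides a function $u$ with $u_x=z$ and $u_t=\phi(z)_x$. It is a locally bounded weak solution of $(\mathbf E_u)$ with $N=1$. Since $u_x(x_0,t_1)\ne0$, the point $(x_0,t_0)$ is not frozen, and Theorems 1.2 and 1.3 apply. By Theorem 1.1, $\sigma_n-1<1/(p-2)=1/(m-1)$.

Finally, $z(\cdot,t_0)$ does not vanish in a punctured neighbourhood of $x_0$. So $x_0$ belongs to the support of $z(\cdot,t_0)$, which therefore contains the support of $z(\cdot,t_1)$. ∎
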